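\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of two ``divergent''\\[5pt] Ramanujan-type $q$-supercongruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}} Guo obtained $q$-analogues, modulo $[n]\Phi_n(q)^2$, of two ``divergent''
Ramanujan-type supercongruences of Guillera and Zudilin. We derive both of them from a single telescoping identity and the fact
that a polynomial of degree at most $m$ is determined by $m+1$ of its values. The proof uses no summation or transformation
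formula for basic hypergeometric series, and it quotes no earlier congruence.

\section{Introduction}
Among the supercongruences that Guillera and Zudilin \cite{GuZu} attached to divergent series for $1/\pi$ are the following two,
which hold for every odd prime $p$:
\begin{align}
\sum_{k=0}^{\frac{p-1}{2}} \frac{(\frac{1}{2})_k^3}{k!^3}(3k+1)4^{k} &\equiv p\pmod{p^3}, \label{eq:div-1}\\[5pt]
\sum_{k=0}^{\frac{p-1}{2}} \frac{(\frac{1}{2})_k^3}{k!^3}(3k+1)(-8)^k &\equiv p(-1)^{\frac{p-1}{2}}\pmod{p^3}, \label{eq:div-2}
\end{align}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Guo \cite{Guo-div} lifted both to congruences between rational functions of $q$.

To state his results, write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ for the {\it $q$-shifted factorial}, $[n]=(1-q^n)/(1-q)$ for the
{\it $q$-integer}, and $\Phi_n(q)$ for the $n$-th {\it cyclotomic polynomial}. For $A,B\in\mathbb{Q}(q)$ and a monic
$C\in\mathbb{Z}[q]$, the notation $A\equiv B\pmod{C}$ means that $C$ divides the numerator of $A-B$ written in lowest terms.
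The denominator is then coprime to $C$.

The main result of \cite{Guo-div}, Theorem 1.1 there, is the following $q$-analogue of \eqref{eq:div-1}.

\begin{thm}\label{thm:1}
For odd $n\geqslant 1$, and for both $M=\frac{n-1}{2}$ and $M=n-1$,
\begin{align}
\sum_{k=0}^{M}[3k+1]\frac{(q;q^2)_k^3\, q^{-\binom{k+1}{2}}}{(q;q)_k^2 (q^2;q^2)_k}
\equiv [n]q^{\frac{1-n}{2}}\pmod{[n]\Phi_n(q)^2}. \label{eq:main-1}
\end{align}
\end{thm}

The $q$-analogue of \eqref{eq:div-2} comes next. The case $M=n-1$ is Theorem 1.3 of \cite{Guo-div}, and the case
$M=\frac{n-1}{2}$ is Conjecture 1.4 of that paper.

\begin{thm}\label{thm:2}
For odd $n\geqslant 1$, and for both $M=\frac{n-1}{2}$ and $M=n-1$,
\begin{align}
\sum_{k=0}^{M}(-1)^k [3k+1]\frac{(q;q^2)_k^3}{(q;q)_k^3}
\equiv [n]q^{\frac{(n-1)^2}{4}}(-1)^{\frac{n-1}{2}} \pmod{[n]\Phi_n(q)^2}. \label{eq:main-2}
\end{align}
\end{thm}

We know of two earlier approaches. Guo's proof of Theorem \ref{thm:1} combines a $q$-WZ pair, floor-function estimates for the
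exponents of cyclotomic factors, and a $q$-analogue of an identity of Staver, which is established with a second $q$-WZ pair.
For Theorem~\ref{thm:2} with $M=n-1$ he needs a third $q$-WZ pair and two known congruences for $q$-binomial coefficients
modulo $\Phi_n(q)^2$.

The other approach is the ``creative microscoping'' of Guo and Zudilin \cite{GuoZu}. One inserts a parameter $a$, treats the
moduli $1-aq^n$, $a-q^n$ and $\Phi_n(q)$ individually, and lets $a\to1$. Guo and Zudilin conjectured a common generalization of
the two theorems with three parameters $a,b,c$, and obtained part of it \cite[Conjecture 4.6 and Theorem 4.8]{GuoZu}.
Guo and Schlosser \cite[Theorem 6.1]{GS} then confirmed the conjecture. These proofs rest on a quadratic transformation of
Rahman \cite{Rahman} (see \cite[(3.8.13)]{GR}).

The purpose of this paper is to prove both theorems at once, from first principles. Put
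\begin{align}
S_N(x)=\sum_{k=0}^{N}[3k+1]\,c_k\,\frac{(x/q;q^{-1})_k}{(xq^2;q^2)_k},
\qquad\text{where}\quad c_k=(-1)^k\frac{(q;q^2)_k^3}{(q;q)_k^3}. \label{eq:def}
\end{align}
Since $(q^{-1};q^{-1})_k=(-1)^kq^{-\binom{k+1}{2}}(q;q)_k$, the sums in \eqref{eq:main-1} and \eqref{eq:main-2} are $S_M(1)$ and
$S_M(0)$, respectively. The point of the proof is that a third value is trivial: $S_N(q)=1$, because all terms with $k\geqslant1$
vanish. For $N=\frac{n-1}{2}$, a telescoping identity links $x$ to $xq^2$ with an error that visibly contains $[n]^3$.
It carries the trivial value from $x=q$ to $x=q^3,q^5,\ldots,q^n$, and these are exactly enough points to determine the numerator
of $S_N(x)$. The only identity that needs checking is an equality of two quadratic polynomials.

Several ingredients come from earlier work. The sum \eqref{eq:def}, and the product to which it is congruent, are the case
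$a=1$, $b=x$, $c\to0$ of \cite[Conjecture 4.6]{GuoZu} and \cite[Theorem~6.1]{GS}; see also \cite[Lemma 4.1]{Guo-mod4}.
So the statement of Lemma \ref{lem:poly} below is not new. The telescoping is of Wilf--Zeilberger type \cite{WZ}, although it does
not use any of the pairs in \cite{Guo-div}. The passage from the modulus $\Phi_n(q)$ to $[n]$ is the root-of-unity argument of
\cite[Section 2]{GuoZu} and \cite[Section 3]{GS}, which we give in full. What we have not seen elsewhere is the proof of
Lemma \ref{lem:poly} by interpolation from the value at $x=q$.

Section 2 contains the telescoping identity and the interpolation argument. The two theorems are deduced in Section 3, and
Section 4 comments on possible extensions.

\section{Precongruences}
We start with an exact relation between $S_N(xq^2)$ and $S_N(x)$.

\begin{lem}\label{lem:rec}
For every integer $N\geqslant0$,
\begin{align}
&(1-xq)^2S_N(xq^2)-(1-x)(1-xq^2)S_N(x) \notag\\[5pt]
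&\qquad=\frac{x(1-q^{2N+1})^3}{q^N(1-q)}\,c_N\,\frac{(x;q^{-1})_N}{(xq^4;q^2)_N}. \label{eq:rec}
\end{align}
\end{lem}
\pf We use induction on $N$. For $N=0$ both sides equal $x(1-q)^2$. For $k\geqslant1$, subtract the case $N=k-1$ of
\eqref{eq:rec} from the case $N=k$, and divide by
$$
\frac{c_k\,(x;q^{-1})_{k-1}}{(1-q)(xq^4;q^2)_k}.
$$
Since $(1-q^{2k-1})^3c_{k-1}=-(1-q^k)^3c_k$, the induction step becomes
\begin{align}
&(1-q^{3k+1})\left\{(1-xq)^3-(1-xq^{1-k})(1-xq^{-k})(1-xq^{2k+2})\right\} \notag\\[5pt]
&\qquad=xq^{-k}(1-q^{2k+1})^3(1-xq^{1-k})+xq^{1-k}(1-q^k)^3(1-xq^{2k+2}). \label{eq:quad}
\end{align}
The terms in $x^3$ on the left cancel, so both sides have degree at most $2$ in $x$. At $x=0$, $x=q^{k-1}$ and $x=q^{-2k-2}$,
both sides take the values
$$
0,\qquad (1-q^{3k+1})(1-q^k)^3,\qquad (1-q^{3k+1})(1-q^{-2k-1})^3,
$$
respectively. Hence \eqref{eq:quad} holds.
\qed

Now let $n=2m+1>1$, and let $R$ be the ring of those elements of $\mathbb{Q}(q)$ whose denominators are coprime to $\Phi_n(q)$.
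In $R$, the elements $q$ and $1-q^j$ with $n\nmid j$ are units, while $[n]$ and $1-q^n$ are multiples of $\Phi_n(q)$.
In particular, $c_k\in R$ for $k<n$. Define
\begin{align*}
P(x)&=(xq^2;q^2)_m\,S_m(x)=\sum_{k=0}^{m}[3k+1]\,c_k\,(x/q;q^{-1})_k\,(xq^{2k+2};q^2)_{m-k},\\[5pt]
Q(x)&=(x-q^2)(x-q^4)\cdots(x-q^{2m}).
\end{align*}
Both are polynomials in $R[x]$ of degree at most $m$. Congruences in $R[x]$ are understood coefficientwise.

\begin{lem}\label{lem:poly}
For odd $n=2m+1>1$,
\begin{align}
P(x)\equiv q^{-m}[n]\,Q(x)\pmod{\Phi_n(q)^3}. \label{eq:poly}
\end{align}
\end{lem}
\pf Let $D(x)=P(x)-q^{-m}[n]Q(x)$. We have $P(q)=(q^3;q^2)_m=[n](q;q^2)_m$ and $Q(q)=q^m(q;q^2)_m$, and so $D(q)=0$.

For $f\in R[x]$, set
$$
Lf(x)=(1-xq)^2f(xq^2)-(1-x)(1-xq^{n+1})f(x).
$$
Multiplying the case $N=m$ of \eqref{eq:rec} by $(xq^4;q^2)_m$ gives
\begin{align}
LP(x)=\frac{x(1-q^n)^3}{q^m(1-q)}\,c_m\,(x;q^{-1})_m. \label{eq:LP}
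\end{align}
The definition of $Q$ gives $(1-x)Q(x)=(1-xq^{1-n})Q(xq^2)$, and therefore
\begin{align}
LQ(x)&=\left\{(1-xq)^2-(1-xq^{1-n})(1-xq^{1+n})\right\}Q(xq^2) \notag\\[5pt]
&=xq^{1-n}(1-q^n)^2\,Q(xq^2). \label{eq:LQ}
\end{align}
By \eqref{eq:LP} and \eqref{eq:LQ}, we have $LD(x)\equiv0\pmod{\Phi_n(q)^3}$. At $x=q^{2j-1}$ this reads
$$
(1-q^{2j})^2D(q^{2j+1})\equiv(1-q^{2j-1})(1-q^{n+2j})D(q^{2j-1})\pmod{\Phi_n(q)^3}.
$$
For $1\leqslant j\leqslant m$ the factor $1-q^{2j}$ is a unit. Starting from $D(q)=0$, we thus obtain
$$
D(q)\equiv D(q^3)\equiv\cdots\equiv D(q^{2m+1})\equiv0\pmod{\Phi_n(q)^3}.
$$
Since $\deg D\leqslant m$, Lagrange's interpolation formula gives
$$
D(x)=\sum_{j=0}^{m}D(q^{2j+1})\prod_{\substack{0\leqslant i\leqslant m\\ i\neq j}}\frac{x-q^{2i+1}}{q^{2j+1}-q^{2i+1}}.
$$
The denominators here are units of $R$, because $0<|2i-2j|<n$. Hence $D(x)\equiv0\pmod{\Phi_n(q)^3}$.
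\qed

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Both theorems are trivial for $n=1$, so let $n=2m+1>1$. Take $b=1$ for Theorem~\ref{thm:1} and $b=0$ for Theorem \ref{thm:2},
so that the sum in question is $S_M(b)$. The modulus factors into pairwise coprime polynomials as
$$
[n]\Phi_n(q)^2=\Phi_n(q)^3\prod_{\substack{d\mid n\\ 1<d<n}}\Phi_d(q),
$$
and we may treat these factors one at a time.

\medskip
\noindent{\it The factor $\Phi_n(q)^3$.} As $n$ is odd, $(q;q)_k$ and $(bq^2;q^2)_k$ are units of $R$ for $k<n$. For $k>m$ the
product $(q;q^2)_k^3$ contains $(1-q^n)^3$, so the terms with $m<k<n$ may be dropped. Putting $x=b$ in \eqref{eq:poly}, we get
\begin{align}
S_{n-1}(b)\equiv S_m(b)\equiv q^{-m}[n]\frac{Q(b)}{(bq^2;q^2)_m}\pmod{\Phi_n(q)^3}. \label{eq:cube}
\end{align}
Now $Q(1)=(q^2;q^2)_m$ and $Q(0)=(-1)^mq^{m(m+1)}$. The last member of \eqref{eq:cube} therefore equals $q^{-m}[n]$ for $b=1$ and
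$(-1)^mq^{m^2}[n]$ for $b=0$. These are the right-hand sides of \eqref{eq:main-1} and \eqref{eq:main-2}.

\medskip
\noindent{\it The factors $\Phi_d(q)$.} Let $d>1$ divide $n$, and let $\zeta$ be a primitive $d$-th root of unity.
The right-hand sides of \eqref{eq:main-1} and \eqref{eq:main-2} vanish at $q=\zeta$, so we must show that $S_M(b)$ does too.
Its $k$-th term is $[3k+1]u_k$, where
$$
u_k=\prod_{i=1}^{k}\frac{(1-q^{2i-1})^3}{(1-q^i)^3}\,e_i,
\qquad
e_i=\begin{cases} q^{-i}/(1+q^i) &\text{if $b=1$},\\ -1 &\text{if $b=0$}.\end{cases}
$$
Since $d$ is odd, no $e_i$ has a pole at $\zeta$, and $(q;q^2)_{\ell d}$ and $(q;q)_{\ell d}$ both vanish there to order
exactly $\ell$. Hence $u_{\ell d}$ has no pole at $\zeta$ for any $\ell\geqslant0$.

For $0\leqslant j<d$, the quotient $u_{\ell d+j}/u_{\ell d}$ is a product of $j$ factors. None of them has a pole at $\zeta$, and
since $\zeta^d=1$ they take the same values there as the $j$ factors of $u_j$. Likewise $[3(\ell d+j)+1]$ and $[3j+1]$ agree
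at $\zeta$. Consequently, for $0\leqslant r<d$,
\begin{align}
\sum_{k=\ell d}^{\ell d+r}[3k+1]u_k=u_{\ell d}\,S_r(b)\qquad\text{at $q=\zeta$}. \label{eq:block}
\end{align}
By \eqref{eq:cube} with $d$ in place of $n$, the right-hand side of \eqref{eq:block} is zero for $r=d-1$ and for
$r=\frac{d-1}{2}$.

Finally, $n-1\equiv d-1$ and $\frac{n-1}{2}\equiv\frac{d-1}{2}$ modulo $d$. So for either value of $M$, the range
$0\leqslant k\leqslant M$ splits into blocks $\ell d\leqslant k\leqslant \ell d+r$ with $r=d-1$ or $r=\frac{d-1}{2}$.
Thus $S_M(b)$ vanishes at $q=\zeta$, and both theorems are proved.
\qed

\section{Concluding remarks and open problems}
The parameter $a$ of creative microscoping is not needed above, but the argument can carry it along. The verification of
\eqref{eq:quad} uses only that $g(t)=(1-t)^3$ is a cubic with $g(0)=1$ and $g(1/t)=-t^{-3}g(t)$. The cubic
$g(t)=(1-t)(1-at)(1-t/a)$ has the same properties. With this $g$, take
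$$
c_k=(-1)^k\prod_{i=1}^{k}\frac{g(q^{2i-1})}{g(q^i)},
$$
replace $(1-xq)^2$ by $(1-axq)(1-xq/a)$ in \eqref{eq:rec} and in $L$, and replace $(1-q^{2N+1})^3$ by $g(q^{2N+1})$.
The factors $(1-q^n)^3$ in \eqref{eq:LP} and $(1-q^n)^2$ in \eqref{eq:LQ} then become $g(q^n)$ and $(1-aq^n)(1-q^n/a)$.
We divide only by $a$, $q$, and factors $1-q^j$ and $1-a^{\pm1}q^j$ with $0<j<n$. Hence \eqref{eq:poly} holds in this setting
modulo $\Phi_n(q)(1-aq^n)(a-q^n)$. For this modulus and the truncation at $\frac{n-1}{2}$, this recovers the case $c\to0$ of
\cite[Theorem 6.1]{GS} without Rahman's transformation.

For $M=n-1$, the congruence \eqref{eq:main-1} has a refinement modulo $[n]\Phi_n(q)^3$, which was proposed in
\cite[Conjecture 7.1]{Guo-div} and proved in \cite{Guo-mod4}. We have not reproved that refinement here, and we leave open whether
the case $N=n-1$ of Lemma \ref{lem:rec} leads to an equally short proof of it.

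\end{document}
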